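\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Indefinite equations beyond the Sobolev exponent]{Indefinite elliptic equations beyond the Sobolev exponent: a priori bounds near the zero set of the weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-negative solutions of
$$-\Delta u=a(x)u^{p-1}+g(x,u)$$
in a domain of $\R^N$, where $a\not\equiv0$ is real analytic and may change sign, and $g$ is a lower order term such as $\lambda b(x)u^{q-1}$ with $1<q<2$. We prove that for $2<p<\frac{2(N+2)}{N-2}$ all solutions are uniformly bounded near every point where $a\le0$. Nothing is assumed about the singularities of the zero set of $a$, or about the energy or the boundary values of $u$. This range contains the critical Sobolev exponent and an interval of supercritical exponents, and it is optimal. In particular, the estimate of Chen and Li for sign-changing prescribed scalar curvature holds for every analytic curvature function, with no nondegeneracy condition. The proof combines a lower bound for the stress tensor of non-negative solutions with a Pohozaev identity built on a Lipschitz stratification of the graph of $a$.
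\end{abstract}

\maketitle

\section{Introduction and statements of main results}

Let $\Omega$ be a domain of $\R^N$, $N\ge2$. Our starting point is the indefinite concave-convex problem
$$
\begin{cases}
-\Delta u=\lambda b(x)|u|^{q-2}u+a(x)|u|^{p-2}u&\mbox{in }\Omega,\\
\frac{\partial u}{\partial\mathbf n}=0&\mbox{on }\partial\Omega,
\end{cases}\leqno{(P_\lambda)}
$$
with $1<q<2<p$, a Neumann counterpart of the problem of Ambrosetti, Brezis and Cerami \cite{ABC}. Ramos Quoirin and Umezu \cite{RQU} found a loop of non-negative solutions of $(P_\lambda)$; see also \cite{KRU}. Their construction rests on a priori bounds, and their most restrictive hypotheses serve to prevent blow-up at the zeros of $a$.

We determine the exponents for which such blow-up is impossible for every analytic weight. The question is local, so we consider
$$-\Delta u=a(x)u^{p-1}+g(x,u),\qquad u\ge0\quad\mbox{in }\Omega,\leqno{(E)}$$
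where
\begin{itemize}
\item $p>2$,
\item $a$ is real analytic in $\Omega$ and $a\not\equiv0$,
\item for some $\Lambda>0$, all $x,y\in\Omega$ and all $v,w\ge0$,
$$|g(x,0)|\le\Lambda,\quad |g(x,v)-g(y,w)|\le\Lambda\big(1+|v-w|+|x-y|(v+w)\big).\leqno{(G_\Lambda)}$$
\end{itemize}
Solutions are of class $C^2$. Condition $(G_\Lambda)$ gives $|g(x,v)|\le\Lambda(2+v)$. It is satisfied by linear terms and by $\lambda b(x)v^{q-1}$ when the coefficients are bounded and Lipschitz. We write $2^*=\frac{2N}{N-2}$ and
$$p^\sharp=\frac{2(N+2)}{N-2},$$
both being infinite if $N=2$.

Estimates near the zeros of $a$ go back to Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BCN}, who assumed $\nabla a\ne0$ there and $p-1<\frac{N+2}{N-1}$. Amann and L\'opez-G\'omez \cite{ALG} allowed $a$ to vanish like a power of the distance to a smooth interface, and it is their result that is used in \cite{RQU}. Du and Li \cite{DL} reached all $p<2^*$ for such weights. L\'opez-G\'omez and Sampedro \cite{LS} removed the condition on the rate of vanishing when $p-1<\frac{N+1}{N-1}$, still for a smooth interface.

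For $p\ge2^*$ solutions may blow up where $a>0$. Chen and Li \cite{CL1,CL2} discovered by the method of moving planes that they nevertheless stay bounded near the zero set, for every $p$, provided that $\nabla a\ne0$ on that set. This is the key step in their work on sign-changing prescribed scalar curvature. For $p=2^*$, Lin \cite{Lin} also treated degenerate zeros with a homogeneous leading term whose gradient vanishes only at the origin. For the model weight $|x|^\alpha$ and its Liouville theorem, see \cite{PS} and the recent preprint \cite{OA}.

These methods need either a direction in which $a$ is monotone or a Liouville theorem for the rescaled equation. Near a general singular zero neither is available. For instance, rescaling $a=x_1^4-x_2^2$ inside its cusps produces the weight $1-x_2^2$, for which positive entire solutions exist. We show that the estimate holds all the same, and well beyond the Sobolev exponent.

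\begin{thm}\label{main}
Assume $2<p<p^\sharp$, and let $x_0\in\Omega$ satisfy $a(x_0)\le0$. Then there exist $\delta,C>0$, depending only on $\Omega,p,a,x_0$ and $\Lambda$, such that every solution of $(E)$ satisfies
$$u\le C\quad\mbox{in }B_\delta(x_0).$$
\end{thm}

\begin{rem}
Let $N\ge3$.
\begin{enumerate}
\item The exponent $p^\sharp$ is optimal. For $p=p^\sharp$ the function $U=(1+|x|^4)^{-(N-2)/4}$ solves $-\Delta U=(N^2-4)|x|^2U^{p-1}$ in $\R^N$. For $p>p^\sharp$ this equation also has a positive radial entire solution $U$, see \cite{PS}. In both cases the solutions $k^{4/(p-2)}U(kx)$ are unbounded at the origin as $k\to\infty$.
\item For $p\ge2^*$ the condition $a(x_0)\le0$ cannot be dropped, as $a\equiv1$ shows.
\end{enumerate}
\end{rem}

For $(P_\lambda)$ we infer that blow-up is confined to a compact subset of $\{a>0\}$.

\begin{cor}\label{corP}
Let $\Omega$ be bounded and smooth, $1<q<2<p<p^\sharp$, and let $b$ be Lipschitz. Assume that $a\in C(\overline\Omega)$ is analytic in $\Omega$ and negative on $\partial\Omega$. Then for every $\overline\lambda>0$ there exist $\delta,C>0$ such that every non-negative solution of $(P_\lambda)$ with $|\lambda|\le\overline\lambda$ satisfies $u\le C$ on $\{a\le\delta\}$.
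\end{cor}

Since $2^*<p^\sharp$, we also remove the nondegeneracy conditions from the estimates of \cite{CL1,Lin} for analytic curvatures.

\begin{cor}\label{corK}
Let $(\mathcal M,g_0)$ be a closed, connected, locally conformally flat manifold of dimension $N\ge3$, for instance the round sphere. Let $K\not\equiv0$ be real analytic in conformal charts. Then there exist $\delta,C>0$ such that $u\le C$ on $\{K\le\delta\}$ whenever the metric $u^{4/(N-2)}g_0$ has scalar curvature $K$.
\end{cor}

The proof of Theorem \ref{main} uses the Pohozaev identity for the stress tensor
\begin{equation}\label{T}
T=\Big(\frac12|\nabla u|^2-\frac1pau^p\Big)I-\nabla u\otimes\nabla u,\qquad
\operatorname{div}T=-\frac{u^p}p\nabla a+g\nabla u .
\end{equation}
It has two main ingredients. The first is a potential $\Phi$ whose gradient acts at each scale as a dilation under which $a$ is nearly homogeneous, plus a \emph{contraction} in directions along which $a$ is nearly constant. The second is that, up to small errors, the average of $T$ is non-negative in such directions. The contraction therefore has a favourable sign in the Pohozaev identity. So does the error caused by a cutoff which is a decreasing function of $\Phi$.

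The article is organized as follows. Section 2 constructs $\Phi$. Section 3 contains two local estimates, adapted from Chen and Li and from Pacard. Section 4 proves the lower bound for $T$. The main results are proved in Section 5.

\subsection{Notation}
\begin{itemize}
\item $B_r(x)$ is the open ball, and $B_r=B_r(0)$.
\item $c,C$ are positive constants which may change from line to line, and $f\approx f'$ means $cf\le f'\le Cf$.
\item Let $h>0$ be $\frac1{10}$-Lipschitz on an open set $D$, with $h\le\frac1{10}\dist(\cdot,\partial D)$. A \emph{partition subordinate to $h$} is a Whitney family of points $x_k$ and smooth functions $\chi_k$ with the following properties, where $h_k=h(x_k)$. The function $\chi_k$ is supported in $B_{h_k}(x_k)$, $\sum\chi_k^2=1$ on $D$, $|D^i\chi_k|\le Ch_k^{-i}$ for $i\le2$, and the balls $B^k=B_{2h_k}(x_k)$ have bounded overlap. Note that $h\approx h_k$ on $B^k$.
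\end{itemize}

\section{A potential adapted to the weight}

In this section $a$ vanishes at $0$ to order exactly $m\ge2$, points of $\R^N$ are close to $0$, and radii are small. Set
$$A(x,r)=\sum_{|\alpha|\le m}|\partial^\alpha a(x)|\,r^{|\alpha|}.$$
Some derivative of order $m$ does not vanish near $0$. Together with Taylor's formula this gives
\begin{equation}\label{A}
\begin{gathered}
cr^m\le A(x,r)\le A(x,R)\le(R/r)^mA(x,r)\quad\mbox{for }r\le R,\\
r^{|\alpha|}|\partial^\alpha a(y)|\le CA(x,r)\quad\mbox{for }|y-x|\le4r,\ |\alpha|\le m+1 .
\end{gathered}
\end{equation}
In particular $A(y,r)\approx A(x,r)$ if $|x-y|\le Cr$. We first introduce the scale below which $a$ looks affine.

\begin{lem}
There is a $1$-Lipschitz function $s\ge0$ with $s(0)=0$ such that
\begin{gather}
A(x,R)\ge c(R/r)^2A(x,r)\ \mbox{ and }\ A(x,r)\le Cr^2\quad\mbox{for }s(x)\le r\le R,\label{s1}\\
|a(x)|+s(x)|\nabla a(x)|\ge cA(x,s(x)).\label{s2}
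\end{gather}
\end{lem}

\begin{proof}
Write $A=A_1+A_2$, where $A_1$ contains the terms with $|\alpha|\le1$, and let $s_0(x)=\inf\{r>0:A_2(x,r)\ge A_1(x,r)\}$. Since $A_2/r^2$ is nondecreasing and $A_1/r^2$ is nonincreasing in $r$, both assertions hold for $s_0$, and $s_0(0)=0$.

If $r>s_0(x)+|x-y|$, Taylor's formula gives $A_2(y,r)\ge cA_2(x,r)\ge cA(y,r)$. Hence $A_2(y,Cr)\ge A_1(y,Cr)$ for $C$ large, so that $s_0(y)\le C(s_0(x)+|x-y|)$. Thus $s(y)=\inf_x(s_0(x)+|x-y|)$ satisfies $s\le s_0\le Cs$, and we conclude by \eqref{A}.
\end{proof}

The main result of this section is the following.

\begin{prop}\label{pot}
There exist a $C^1$ function $\Phi$ near $0$ with
\begin{equation}\label{P1}
\Phi(x)=\tfrac12|x|^2\log\tfrac1{|x|}+O(|x|^2),
\end{equation}
and symmetric matrices $\Sigma(x,R)$ with $0\le\Sigma(x,R)\le(\log\frac1R)I$, such that for $r>0$, $R=r+s(x)$ and $|y-x|\le2r$,
\begin{gather}
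\big|\nabla\Phi(y)-\nabla\Phi(x)-\big((\log\tfrac1R)I-\Sigma(x,R)\big)(y-x)\big|\le Cr,\label{P2}\\
\big|\nabla\Phi(y)\cdot\nabla a(y)-a(y)\log\tfrac1{A(x,R)}\big|\le CA(x,R),\label{P3}\\
|\Sigma(x,R)\nabla a(y)|\le CA(x,R)/R.\label{P4}
\end{gather}
\end{prop}

To prove it we work in the ball $B_{1/2}$ of $\R^n$, $n=N+1$. For $r_0$ small, the sets
$$H=\{(x,0):|x|\le r_0\},\qquad\Gamma=\{(x,a(x)):|x|\le r_0\}$$
are compact subanalytic subsets of $B_{1/4}$. By a theorem of Parusi\'nski \cite{P94} (see also \cite{NV}), $H\cup\Gamma$ has a subanalytic Lipschitz stratification in the sense of Mostowski \cite{Mos}, compatible with $H$, $\Gamma$ and $\{0\}$. We use it in the form given by \cite[Proposition 1.5]{P88}. There are compact subanalytic sets $S_0\subset\dots\subset S_{n-1}=H\cup\Gamma$ such that the following holds, with $S_{-1}=\emptyset$ and $S_n=\R^n$.
\begin{itemize}
\item[(S1)] Each $S_j\setminus S_{j-1}$ is empty or a $C^1$ manifold of dimension $j$. Its components are called strata. The sets $H$, $\Gamma$ and $\{0\}$ are unions of strata.
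\item[(S2)] If $1\le j\le n$ and $S_{j-1}\subset Z\subset S_j$, then every $L$-Lipschitz stratified vector field on $Z$ extends to a $CL$-Lipschitz stratified field on $\R^n$.
\end{itemize}
A field is \emph{stratified} if at each point $z$ it belongs to the tangent space $T_z$ of the stratum through $z$. The cited result extends a field to $S_j$. One obtains (S2) by iteration, the last step being ordinary Lipschitz extension.

Let $P_z$ be the orthogonal projection onto $T_z$, $P_z^\perp=I-P_z$, $d_j=\dist(\cdot,S_j)$ and $d_{-1}=1$. Let $z\in S_j\setminus S_{j-1}$ and $d=d_{j-1}(z)$. By (S2), every unit vector of $T_z$ is the value at $z$ of a stratified field with Lipschitz constant $C/d$. Consequently
\begin{equation}\label{tan}
|P_x-P_z|\le C|x-z|/d\quad\mbox{for }x\in S_j\setminus S_{j-1}.
\end{equation}
Thus near $z$, at scale $d$, the set $S_j$ is a closed submanifold of small slope over $T_z$. Lifting a disc of $T_z$, we find that $S_j\cap B_{c_1d}(z)$ is covered by \emph{sheets}
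$$\{z+\xi+f_i(\xi):\xi\in T_z,\ |\xi|<c_1d\}\subset S_j ,$$
where $c_1$ is a small constant, $f_i$ takes values in $T_z^\perp$, $f_1(0)=0$, and
\begin{equation}\label{sheet}
|Df_i(\xi)|\le C(|\xi|+|f_i(0)|)/d\le1,\qquad\Lip(Df_i)\le C/d .
\end{equation}
The points $z+f_i(0)$ are isolated in $S_j\cap(z+T_z^\perp)$. By uniform finiteness for subanalytic families, the number of sheets is bounded independently of $z$.

For each $x$ and $j$, fix a nearest point $z_j(x)$ of $S_j$ to $x$. Given $\tau\in(0,1)$, let $j$ be the least index with $d_j(x)\le\tau$, and let $z=z_j(x)$. Then $z\notin S_{j-1}$. Using the sheets at $z$, set
$$\Pi(x,\tau)=P_z,\qquad
\eps(x,\tau)=\frac{d_j(x)}\tau+\frac\tau{d_{j-1}(x)}+\sum_{|f_i(0)|\le4\tau}\frac{|f_i(0)|}\tau .$$
Integrating separately over the intervals $[d_j(x),d_{j-1}(x))$, we get
\begin{equation}\label{dini}
\int_0^1\eps(x,\tau)\frac{d\tau}\tau\le C .
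\end{equation}
Fix a small constant $c_2$. If $\eps=\eps(x,\tau)\le c_2$, then $d_{j-1}(z)\approx d_{j-1}(x)$. Hence for each unit vector $e$ in the range of $\Pi(x,\tau)$ there is a stratified field $V_e$ with
\begin{equation}\label{Ve}
|V_e(x)-e|\le C\eps,\qquad\Lip V_e\le C\eps/\tau .
\end{equation}

Let $F_\tau$ be the convolution of $\min_{0\le j\le n}(\frac12d_j^2+j\tau^2)$ with a standard mollifier supported in $B_{\tau/2}$. The minimum lies between $0$ and $n\tau^2$, so $|D^iF_\tau|\le C\tau^{2-i}$ for $i\le3$.

\begin{lem}\label{hess}
We have $|D^2F_\tau(x)-I+\Pi(x,\tau)|\le C\eps(x,\tau)$.
\end{lem}

\begin{proof}
We may assume $\eps=\eps(x,\tau)\le c_2$. On $B_{\tau/2}(x)$ we have $d_j\le\tau$, while $d_i/\tau$ is large for $i<j$. So the minimum is attained at the index $j$. By \eqref{sheet}, $S_j\cap B_{2\tau}(z)$ lies within $C\eps\tau$ of the plane $z+T_z$, and $(z+T_z)\cap B_{2\tau}(z)$ lies within $C\eps\tau$ of the first sheet. Hence
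$$d_j(y)^2=|P_z^\perp(y-z)|^2+O(\eps\tau^2)\quad\mbox{on }B_{\tau/2}(x).$$
It remains to differentiate the convolution.
\end{proof}

Define
$$\Psi_0=\int_0^1F_\tau\frac{d\tau}\tau,\qquad\widetilde\Sigma(x,r)=\int_r^1\Pi(x,\tau)\frac{d\tau}\tau .$$
We use the bound on $\nabla F_\tau$ for $\tau<r$, and the bound on $D^3F_\tau$, Lemma \ref{hess} and \eqref{dini} for $\tau\ge r$. This yields
\begin{equation}\label{zyg}
\nabla\Psi_0(y)-\nabla\Psi_0(x)=\big((\log\tfrac1r)I-\widetilde\Sigma(x,r)\big)(y-x)+O(r)\quad\mbox{for }|y-x|\le4r .
\end{equation}
We shall correct $\Psi_0$ so that its gradient becomes stratified. As in the finiteness principles for Whitney's extension problem \cite{Fe}, we begin with finite sets.

\begin{lem}\label{finite}
For every $k$ there is $C_k$ with the following property. Every set $Q\subset S_{n-1}$ with $k$ points carries a stratified field $Z$ such that $Z-\nabla\Psi_0$ is $C_k$-Lipschitz on $Q$.
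\end{lem}

\begin{proof}
\emph{Step 1.} We find a stratified field $Z_0$ on $Q$ with
\begin{equation}\label{der}
Z_0(z')-Z_0(z)=(z'-z)\log\tfrac1{|z'-z|}+O(|z'-z|).
\end{equation}
View $Q=(z^1,\dots,z^k)$ as a point of a product $\mathcal S$ of strata. There are finitely many such products. Let $f$ range over the coordinates of the differences $z^i-z^l$.

By the uniformization theorem and reduction to normal crossings \cite[Theorems 0.1 and 4.4]{BM}, $\overline{\mathcal S}$ is covered by the images of finitely many compact cubes under analytic maps $\varphi$ into $\overline{\mathcal S}$, defined near the cubes. Moreover, on each cube every $f\circ\varphi$ is either zero or a monomial times a nonvanishing analytic function. Hence the bounded field $\zeta=\sum_iy_i\log\frac1{|y_i|}\,\partial_{y_i}$ satisfies
$$\zeta(f\circ\varphi)=(f\circ\varphi)\log\tfrac1{|f\circ\varphi|}+O(|f\circ\varphi|),$$
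with the convention $0\log\frac10=0$. Write $Q=\varphi(y)$ and set $Z_0=d\varphi_y(\zeta)$. This vector is tangent to $\mathcal S$, because $\mathcal S$ is open in $\overline{\mathcal S}$. Since $|f|\log(r/|f|)\le r$ for $|f|\le r$, we obtain \eqref{der}.

\emph{Step 2.} By \eqref{zyg} and \eqref{der}, it suffices to find a stratified field $Z_1$ with
\begin{equation}\label{Z1}
Z_1(z')-Z_1(z)=\widetilde\Sigma(z,r)(z'-z)+O(r),\qquad r=|z'-z|,
\end{equation}
and to take $Z=Z_0-Z_1$. For $\tau\in(0,1)$, split $Q$ into classes by joining points at distance at most $\tau$. Let $x$ be the first point of a class. If $\eps(x,\tau)\le c_2$, set
$$G_\tau(z)=\sum_i\big((z-x)\cdot e_i\big)V_{e_i}(z)$$
on this class, where $(e_i)$ is an orthonormal basis of the range of $\Pi(x,\tau)$. Otherwise set $G_\tau=0$ on it. Then $G_\tau$ is stratified and $|G_\tau|\le C\tau$. Let
$$\vartheta(\tau)=\sum_{x\in Q}\eps(x,\tau)+\sum_{x,x'\in Q,\ |x-x'|\le\tau}\frac{|x-x'|}\tau,
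\quad\mbox{so that}\quad\int_0^1\vartheta\,\frac{d\tau}\tau\le C_k .$$
For $z,z'$ in the class of $x$, \eqref{Ve} gives
$$G_\tau(z')-G_\tau(z)=\Pi(x,\tau)(z'-z)+O(\vartheta|z'-z|).$$
Lemma \ref{hess} and the bound on $D^3F_\tau$ give $|\Pi(x,\tau)-\Pi(z,\tau)|\le C\vartheta$. Since $z$ and $z'$ are in the same class for all $\tau\ge r$, the field $Z_1=\int_0^1G_\tau\,d\tau/\tau$ satisfies \eqref{Z1}.
\end{proof}

\begin{lem}\label{grad}
There is a function $\Psi$ such that $\Psi-\Psi_0\in C^{1,1}(\R^n)$ and $\nabla\Psi$ is stratified.
\end{lem}

\begin{proof}
Adding a smooth function to $\Psi_0$, we first make the gradient vanish on the finite set $S_0$. Let now $1\le j\le n-1$, and suppose that $\Psi-\Psi_0\in C^{1,1}$ and that $\nabla\Psi$ is stratified on $S_{j-1}$.

\emph{Step 1: the field $\omega(x)=P_x^\perp\nabla\Psi(x)$ is Lipschitz on $S_j$.} Given $x,y\in S_j$, put
$$Q_j=\{x,y\},\qquad Q_{i-1}=Q_i\cup z_{i-1}(Q_i),\qquad Q=Q_0 .$$
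Then $Q$ has at most $2^{j+1}$ points, and it contains a nearest point of $S_{i-1}$ to each point of $Q\cap(S_i\setminus S_{i-1})$. With $Z$ from Lemma \ref{finite}, the field $Y=\nabla\Psi-Z$ is Lipschitz on $Q$ and stratified on $Q\cap S_{j-1}$. All constants here are independent of $x,y$.

We construct Lipschitz stratified fields $V_i$ on $\R^n$ with $V_i=Y$ on $Q\cap S_i$, for $i\le j-1$. Take $V_0=0$. Given $V_{i-1}$, the nearest point property yields $|Y-V_{i-1}|\le Cd_{i-1}$ on $Q\cap S_i$. So the field equal to $Y-V_{i-1}$ on $Q\cap S_i$ and to $0$ on $S_{i-1}$ is Lipschitz and stratified. Extend it by (S2) and add $V_{i-1}$ to obtain $V_i$.

Now $U=Y-V_{j-1}$ is Lipschitz on $Q$, $|U|\le Cd_{j-1}$ there, and $\omega=P^\perp U$ at $x$ and $y$. By \eqref{tan}, $|\omega(x)-\omega(y)|\le C|x-y|$.

\emph{Step 2: correction.} Cover $S_j\setminus S_{j-1}$ by Whitney balls $B_{c_1d_{j-1}(z)}(z)$ centred on it. Split these balls into finitely many families, in each of which the doubled balls are disjoint. Taking one sheet at a time from each ball of a family, we write $S_j\setminus S_{j-1}$ as a finite union of sets $\mathcal G_1,\dots,\mathcal G_l$ such that
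\begin{equation}\label{one}
|P_x^\perp(y-x)|\le C|x-y|^2/d_{j-1}(x)\quad\mbox{for }x,y\in\mathcal G_i .
\end{equation}
Indeed, this follows from \eqref{sheet} if $x,y$ lie in the same ball, and from $|x-y|\ge cd_{j-1}(x)$ otherwise.

Suppose that $\omega=0$ on $\mathcal F=S_{j-1}\cup\mathcal G_1\cup\dots\cup\mathcal G_{i-1}$. We claim that
$$|\omega(x)\cdot(y-x)|\le C|x-y|^2\quad\mbox{for }x,y\in\mathcal F\cup\mathcal G_i .$$
If one of the two points is in $\mathcal F$, then $|\omega(x)|\le C|x-y|$ by Step 1. If both are in $\mathcal G_i$, we use \eqref{one} and $|\omega(x)|\le Cd_{j-1}(x)$.

By Whitney's extension theorem \cite[Chapter VI]{St}, some function in $C^{1,1}(\R^n)$ has value $0$ and gradient $-\omega$ on $\mathcal F\cup\mathcal G_i$. Adding it to $\Psi$, we make the gradient stratified on $\mathcal F\cup\mathcal G_i$. Induction on $i$ and then on $j$ completes the proof.
\end{proof}

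\begin{proof}[Proof of Proposition \ref{pot}]
Note that \eqref{zyg} also holds for $\Psi$. Points $x,y$ are now in $\R^N$. Set $\psi(x)=\Psi(x,0)-\Psi(0)$, and let $\Sigma(x,r)$ be the upper left $N\times N$ block of $\widetilde\Sigma((x,0),r)$. Every stratified field is tangent to $H$ and to $\Gamma$.

Tangency to $H$ and \eqref{Ve} give $|\Pi((x,0),\tau)e_n|\le C\eps((x,0),\tau)$, so $|\widetilde\Sigma((x,0),r)e_n|\le C$ by \eqref{dini}. Hence \eqref{zyg} yields
$$\nabla\Psi(x,a(x))=(\nabla\psi(x),0)+a(x)\log\tfrac1{|a(x)|}\,e_n+O(|a(x)|).$$
This vector is orthogonal to $(-\nabla a(x),1)$, and therefore
\begin{equation}\label{euler}
\nabla\psi\cdot\nabla a=a\log\tfrac1{|a|}+O(|a|).
\end{equation}

Let $|y-x|\le2R$, $\tau\ge R$ and $\eps=\eps((x,0),\tau)\le c_2$. Comparing the values of $V_e$ at $(y,0)\in H$ and at $(y,a(y))\in\Gamma$, we get from \eqref{Ve} and \eqref{A}
$$|e\cdot(\nabla a(y),0)|\le C\eps\big(|\nabla a(y)|+|a(y)|/\tau\big)\le C\eps A(x,R)/R$$
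for every unit vector $e$ in the range of $\Pi((x,0),\tau)$. This bound is trivial if $\eps>c_2$. Integration in $\tau$ gives \eqref{P4}.

It remains to smooth $\psi$ below the scale $s$. Write $\mathcal A(x,r)=(\log\frac1r)I-\Sigma(x,r)$. By \eqref{zyg}, $\mathcal A(x,r)-\mathcal A(x',r')$ is bounded when $r\approx r'$ and $|x-x'|\le Cr$. Take a partition of $\{s>0\}$ subordinate to $s/10$. Let $q_k$ be the quadratic polynomial which has the same value and gradient as $\psi$ at $x_k$, and Hessian $\mathcal A(x_k,s(x_k))$. Put $\Phi=\sum\chi_k^2q_k$ on $\{s>0\}$ and $\Phi=\psi$ elsewhere. By \eqref{zyg}, $\Phi$ is $C^1$ and
$$\Phi=\psi+O(s^2),\quad\nabla\Phi=\nabla\psi+O(s),\quad D^2\Phi(x)=\mathcal A(x,s(x))+O(1)\ \mbox{ if }s(x)>0 .$$
Then \eqref{P2} follows from \eqref{zyg} if $r\ge s(x)/10$, and by integrating $D^2\Phi$ otherwise. Estimate \eqref{P3} follows from \eqref{euler} and \eqref{A}. Finally, $0\in S_0$ gives $\nabla\psi(0)=0$ and $\Sigma(0,r)=0$. Hence $\nabla\psi(x)=x\log\frac1{|x|}+O(|x|)$, and \eqref{P1} follows because $s(x)\le|x|$.
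\end{proof}

\section{Some results via moving spheres and monotonicity}

In this section $p>2$ is arbitrary. We shall use two standard facts about non-negative functions $v$ with $|\Delta v+Pv^{p-1}|\le C(1+v)$ in $B_1$.
\begin{itemize}
\item If $P\le-c$, then $v\le C$ in $B_{1/2}$ (the Keller--Osserman estimate).
\item If $P\ge c$, then $\int_{B_{1/2}}v^{p-1}\le C$ (test with a high power of a cutoff).
\end{itemize}
The first lemma is a uniform version of the estimate of Chen and Li \cite{CL1,CL2}, and its proof adapts theirs.

\begin{lem}\label{CL}
For every $C_1\ge1$ there exist $\delta,C>0$ with the following property. Assume that $\|P\|_{C^2(B_1)}\le C_1$, $P(0)=0$, $|\nabla P(0)|\ge1/C_1$, and that $G$ satisfies $(G_{C_1})$. Then every non-negative solution of $-\Delta v=Pv^{p-1}+G(x,v)$ in $B_1$ satisfies $v\le C$ in $B_\delta$.
\end{lem}

\begin{proof}
Assume $\nabla P(0)=|\nabla P(0)|e_1$. Fix $R\le\frac18$, depending only on $C_1$, such that $P(x)\le-|x|^2$ on $\overline{B_R(-Re_1)}$. We shall choose small constants $\delta_0,\delta_1,\delta$ in this order.

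For $|z+Re_1|\le\delta_1$, write $x=z+|z|e^t\theta$ with $\theta\in S^{N-1}$, and set $w=e^{(N-2)t/2}v$. On the cylinder,
$$-\Delta w=\hat Pw^{p-1}+\hat G(t,\theta,w),\qquad\hat P=|z|^2e^{(N-p(N-2)/2)t}P,$$
and $\hat G$ satisfies $(G_C)$. There is a fixed spherical cap $U$ around $e_1$ such that, for $\delta_0$ and $\delta_1$ small:
\begin{itemize}
\item $\partial_t\hat P\ge c$ if $\theta\in U$ and $|t|\le3\delta_0$;
\item $P\le-c$ if $\theta\notin U$ and $|t|\le3\delta_0$, and $P\le-c\delta_0^2$ if $-\delta_0\le t\le-\delta_0/2$;
\item $\hat P\le C\delta_1$ if $-\delta_0\le t\le\delta_1$.
\end{itemize}
By the Keller--Osserman estimate and interior regularity, $w+|\nabla w|\le C_2$ in the two regions of the second item, where $C_2$ does not depend on $\delta_1$.

For $-\frac34\delta_0\le\mu\le\delta_1$ and $-\delta_0\le t\le\mu$, set $\xi=\mu-t\in[0,2\delta_0]$ and
$$W=w(2\mu-t,\theta),\qquad\varphi=K\xi\Big(1-\frac\xi{4\delta_0}\Big),\qquad\zeta=W-w+\varphi .$$
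If $K$ is large in terms of $C_2$ and $\delta_0$, then $\zeta\ge0$ for $\mu=-\frac34\delta_0$, and $\zeta>0$ at $t=-\delta_0$ for every $\mu$.

Suppose $\zeta\ge0$ for some $\mu$. Since $w=W+\varphi-\zeta$, there is a constant $C_v$, depending on $v$, such that
\begin{align*}
-\Delta\zeta+C_v\zeta\ge{}&\big(\hat P(2\mu-t,\theta)-\hat P\big)W^{p-1}-\hat P^+\big((W+\varphi)^{p-1}-W^{p-1}\big)\\
&-C\xi W-C-C\varphi+\frac K{2\delta_0}.
\end{align*}
Choose $\delta_0$ so small that $C\varphi\le K/(4\delta_0)$. For $\theta\notin U$, the sum of the first three terms is bounded below in terms of $C_2$. For $\theta\in U$, it is at least
$$\xi\big(cW^{p-1}-C\delta_1K(W+K)^{p-2}-CW\big),$$
which is at least $-C$ if $\delta_1K^{p-1}\le1$. So, taking $K$ large and then $\delta_1$ small, we have $-\Delta\zeta+C_v\zeta>0$. By the strong maximum principle and the boundary point lemma, the continuous function $\zeta/\xi$ is positive up to $t=\mu$. A continuity argument now gives $\zeta\ge0$ for all $\mu\le\delta_1$.

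Let $|x|\le\delta$. We have shown that $v(x)\le Cv(x')+C$ whenever
$$x'=x+\xi\frac{x-z}{|x-z|},\qquad\tfrac14R\delta_1\le\xi\le\tfrac12R\delta_1,\qquad|z+Re_1|\le\delta_1 .$$
These points $x'$ fill a set whose measure is bounded below and on which $P\ge c\delta_1$. The integral of $v$ over this set is bounded, and the conclusion follows.
\end{proof}

The second lemma is a form of Pacard's $\eps$-regularity theorem \cite{Pac}. We include the proof because of the variable coefficient and the lower order term.

\begin{lem}\label{Pac}
For every $C_1\ge1$ there is $\eta>0$ with the following property. Assume that $1/C_1\le P\le C_1$, $|\nabla P|\le C_1$, $v\ge0$ and $|\Delta v+Pv^{p-1}|\le\eta(1+v)$ in $B_1$. If $v(0)\ge1$, then $\int_{B_1}|\nabla v|^2\ge\eta$.
\end{lem}

\begin{proof}
Otherwise there is a sequence of counterexamples with $\eta\to0$. Testing with a cutoff and using Poincar\'e's inequality, we see that $v\to0$ in $L^2(B_1)$. Testing with $v$ times the square of a cutoff, we get $v\to0$ in $L^p(B_{3/4})$.

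Let $\beta=\frac2{p-2}$, let $z$ maximize $(\frac14-|z|)^\beta v(z)$ over $B_{1/4}$, and put $v_r(x)=r^\beta v(z+rx)$. For $r_*=v(z)^{-1/\beta}\le1$ we have $v_{r_*}(0)=1$ and $v_{r_*}\le2^\beta$ in $B_{1/8}$. So $v_{r_*}$ is bounded in $C^1(B_{1/16})$. It follows that $r_*\to0$, and that
\begin{equation}\label{low}
\int_0^{r_*}r\int_{\partial B_1}(\partial_rv_r)^2\,dr\ge c_3>0,
\end{equation}
because $r\partial_rv_r=x\cdot\nabla v_r+\beta v_r\ge\frac\beta2(r/r_*)^\beta$ on $\partial B_1$ when $r/r_*$ is below a fixed constant. Set
\begin{gather*}
\mathcal E(r)=\int_{B_1}\Big(\frac12|\nabla v_r|^2-\frac1pP(z+rx)v_r^p\Big)+\frac\beta2\int_{\partial B_1}v_r^2,\\
\mathcal N(r)=\int_{B_1}\big(|\nabla v_r|^2+v_r^p\big).
\end{gather*}
Both tend to $0$ as $r\to0$. Differentiating and using the equation, we find
\begin{equation}\label{mono}
\mathcal E'(r)\ge r\int_{\partial B_1}(\partial_rv_r)^2-C(1+\mathcal N(r)).
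\end{equation}
Averaging $\mathcal E$ over $[r,2r]$ bounds $\int\psi(\frac12|\nabla v_r|^2-\frac1pPv_r^p)$ from above, where $\psi=\min\{1,(2-|x|)^+\}$. Test the equation for $v_r$ with $\psi v_r$ and apply Young's inequality. Since $p>2$, this gives
\begin{equation}\label{mor}
\mathcal N(r)\le C\sup_{[r,2r]}\mathcal E^++\tfrac14\mathcal N(2r)+C .
\end{equation}

Fix $r_1$ small and put $\mathcal N^*=\sup_{(0,3r_1]}\mathcal N$. Along the sequence, $\mathcal N=o(1)$ on $[r_1,3r_1]$, and $\mathcal E(r')=o(1)$ for a suitable $r'\in[2r_1,3r_1]$. By \eqref{mono}, $\mathcal E\le o(1)+Cr_1(1+\mathcal N^*)$ on $(0,2r_1]$. Then \eqref{mor} yields $\mathcal N^*\le C$, with $C$ independent of $r_1$. Integrating \eqref{mono} over $(0,r')$ and using \eqref{low}, we obtain $c_3\le o(1)+Cr_1$. This is impossible for $r_1$ small.
\end{proof}

\section{A lower bound for the stress tensor}

The next result plays the role of Modica's inequality \cite{Mod}. It holds in an integrated sense, for a weight of arbitrary sign and for every $p>2$. The idea is to take the minimum of the solution over longer and longer segments, and to compare the Hamiltonians of the resulting supersolutions.

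\begin{prop}\label{stress}
Let $v\in C^2(\overline{B_2})$ be non-negative, let $Q\in C^1(\overline{B_2})$, and assume $|\Delta v+Qv^{p-1}|\le1+v$. Let $\chi$ be smooth and supported in $B_1$, with $|\chi|+|\nabla\chi|\le C_0$. Let $e$ be a unit vector and $\eta=\sup_{B_2}|\partial_eQ|$. Then for $0<\eps\le\frac12$,
\begin{multline*}
\int\chi^2\Big(\frac12|\nabla v|^2-(\partial_ev)^2-\frac1pQv^p\Big)\\
\ge-C\int_{B_2}\Big(\eps\big(|\nabla v|^2+|Q|v^p\big)+\eta v^p+\eps^{-5}(1+v)^2\Big),
\end{multline*}
where $C$ depends only on $N,p,C_0$.
\end{prop}

\begin{proof}
We may assume $e=e_1$ and $\eps=1/k$ with $k$ an integer. Write $x=(x_1,x')$, and let $\nabla'$ be the gradient in $x'$. For $x\in B_1$ and $0\le\tau<1$ define
$$\gamma(\tau,x)=\min_{|s|\le\tau}v(x_1+s,x').$$
This function is Lipschitz and nonincreasing in $\tau$, and $0\le\gamma\le v$. Below, $\nabla\gamma$ denotes $(\gamma_\tau,\nabla'\gamma)$. Set
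$$f(x,w)=(Q(x)-\eta)w^{p-1}-1-w,\qquad F(x,w)=\int_0^wf(x,w')\,dw' .$$
For fixed $x_1$ and $\sigma_0/2<\tau<\sigma_0$, the function $\gamma$ is the minimum of the functions $v(x_1\pm(\tau-\sigma),x')$ with $0\le\sigma\le\sigma_0$. Each of them is a supersolution, in the variables $(\tau,x')$, of $-\Delta w=f(x,w)$. Finite minima and uniform limits preserve this property, so
\begin{equation}\label{sup}
-\gamma_{\tau\tau}-\Delta_{x'}\gamma\ge f(x,\gamma)\quad\mbox{weakly}.
\end{equation}
We shall test \eqref{sup} with non-negative Lipschitz functions and integrate in $x_1$ as well.

At a point of differentiability of $\gamma$, and for any point $z$ where the minimum is attained, we have $\nabla'\gamma=\nabla'v(z)$ and $\gamma_\tau=-|\partial_1v(z)|$. Moreover $z=x\pm\tau e_1$ if $\gamma_\tau\ne0$. Hence
\begin{equation}\label{rec}
\int_{B_1}|\gamma_\tau||\nabla'\gamma|\,dx\le2\int_{B_2}|\nabla v|^2\quad\mbox{for a.e. }\tau .
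\end{equation}
It also follows that the Hamiltonian
$$\mathcal H(\tau)=\int\chi^2\Big(\frac12|\nabla'\gamma|^2-\frac12\gamma_\tau^2-F(x,\gamma)\Big)dx$$
has an essential limit $\mathcal H(0)$ as $\tau\to0$. This limit differs from the integral in the statement by at most $C\int(\eta v^p+(1+v)^2)$.

\emph{Step 1: $\mathcal H$ is almost nonincreasing.} Let $\psi\ge0$ be smooth with compact support in $(0,1)$, and let $\xi=\psi(\tau)\chi(x)^2$. Test \eqref{sup} with $\xi\gamma^\delta$, where
$$\gamma^\delta(\tau)=\frac{\gamma(\tau-\delta)-\gamma(\tau+\delta)}{2\delta}\ge0 .$$
A translation in $\tau$ gives
$$\iint\xi\,\nabla\gamma\cdot\nabla\gamma^\delta=\iint\frac{\xi(\tau+\delta)-\xi(\tau)}{2\delta}\,\nabla\gamma(\tau+\delta)\cdot\nabla\gamma(\tau)\longrightarrow\frac12\iint\xi_\tau|\nabla\gamma|^2$$
as $\delta\to0$. Since $\gamma^\delta\to-\gamma_\tau$ in $L^2_{\rm loc}$, we obtain
$$\int\psi'\mathcal H\,d\tau\ge\iint\psi\,\gamma_\tau\nabla'\gamma\cdot\nabla'\chi^2 .$$
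By \eqref{rec},
\begin{equation}\label{H1}
\mathcal H(0)\ge\mathcal H(\tau)-C\eps\int_{B_2}|\nabla v|^2\quad\mbox{for a.e. }\tau<\eps .
\end{equation}

\emph{Step 2: only the kinetic part of $\mathcal H$ can be negative.} For $1\le i\le k$, choose a smooth $\psi_i\ge0$ supported in $((i-1)\eps^2,i\eps^2)$, with $\int\psi_i=1$ and $\int(\psi_i')^2/\psi_i\le C\eps^{-4}$. Put
$$\xi_i=\psi_i\chi^2,\qquad K_i=\iint\xi_i\gamma_\tau^2,\qquad Z=\eps^{-5}\int_{B_2}(1+v)^2 .$$
Test \eqref{sup} with $\xi_i\gamma$. Since $pF\le f\gamma$ and $p>2$, Young's inequality gives
$$p\iint\xi_iF\le\frac p2\iint\xi_i|\nabla\gamma|^2+CZ .$$
Therefore
\begin{equation}\label{H2}
\int\psi_i\mathcal H\,d\tau\ge-K_i-CZ .
\end{equation}

\emph{Step 3: some $K_i$ is small.} Let
$$J(\tau)=\int\chi^2\Big(\frac12|\nabla'\gamma|^2+\frac1p(|Q|+\eta)\gamma^p\Big)dx,\qquad J_0=J(0),\quad J_i=\int\psi_iJ\,d\tau .$$
For $0\le\tau_0\le(i-1)\eps^2$ put $\gamma_0=\gamma(\tau_0,\cdot)$, and test \eqref{sup} with $\xi_i(\gamma_0-\gamma)\ge0$. We use
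\begin{gather*}
\nabla'\gamma\cdot\nabla'(\gamma_0-\gamma)\le\tfrac12\big(|\nabla'\gamma_0|^2-|\nabla'\gamma|^2\big),\\
-f(x,\gamma)(\gamma_0-\gamma)\le\tfrac1p(|Q|+\eta)(\gamma_0^p-\gamma^p)+(1+v)^2,\\
\iint(\gamma_0-\gamma)\nabla\gamma\cdot\nabla\xi_i\le\eps(K_i+J_i)+CZ .
\end{gather*}
The result is $(1-\eps)(K_i+J_i)\le J(\tau_0)+CZ$. Take $\tau_0=0$ if $i=1$, and average in $\tau_0$ against $\psi_{i-1}$ otherwise. Then
$$(1-\eps)(K_i+J_i)\le J_{i-1}+CZ .$$
Multiply by $(1-\eps)^{i-1}$ and sum over $i$. As $(1-\eps)^k\ge\frac14$, we find $\min_iK_i\le4\eps J_0+CZ$. Together with \eqref{H1} and \eqref{H2}, this proves the proposition.
\end{proof}

After rescaling, Proposition \ref{stress} applies to a solution $u$ of $(E)$ on each ball of a partition subordinate to a small function $h$. With $T$ as in \eqref{T}, for every unit vector $e$,
\begin{equation}\label{Tlow}
\int\chi_k^2\,T(e,e)\ge-C\int_{B^k}\Big(\eps\big(|\nabla u|^2+|a|u^p\big)+h_k\sup_{B^k}|\partial_ea|\,u^p+\eps^{-5}\frac{(1+u)^2}{h^2}\Big).
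\end{equation}

\section{A priori bounds: results and expectations}

If $a(x_0)<0$, Theorem \ref{main} is the Keller--Osserman estimate. If $a(x_0)=0\ne\nabla a(x_0)$, it follows from Lemma \ref{CL} by rescaling. We therefore assume that $x_0=0$ and that we are in the setting of Section 2. The condition $p<p^\sharp$ is equivalent to each of
$$\sigma:=\frac{2(p+2)}{p-2}-N>0,\qquad\mu:=\frac{N+2}p-\frac{N-2}2>0 .$$
For $t_0>0$ small, let $D$ be the set of points near $0$ where $\Phi<t_0$, and put $t=t_0-\Phi$. By \eqref{P1}, $D$ shrinks to $\{0\}$ as $t_0\to0$. We may assume $|\nabla\Phi|\le1$, so that $0<t\le\min\{t_0,\dist(\cdot,\partial D)\}$ in $D$.

Parameters $\theta_0$, $\nu\ge4$, $J$, $\eps$, $L_0$, $t_0$ will be chosen in this order. The constants $c,C$ do not depend on $u$, $g$, $J$, $\eps$, $L_0$, $t_0$, provided $t_0$ is small in terms of the other parameters. Constants $C_*$ may depend on all the parameters, but not on $u$ or $g$. We note that, for $t_0$ small, any fixed power of $t$ varies by at most a factor $2$ over distances $O(t^\nu)$.

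\subsection{The scales of a solution}
The natural amplitude and energy density at scale $r$ are
$$M(x,r)=\big(r^2A(x,r)\big)^{-1/(p-2)},\qquad W(x,r)=\frac{M(x,r)^2}{r^2}=A(x,r)M(x,r)^p .$$
Both decrease in $r$, and $M\ge1$ for small $r$. By \eqref{A}, they change by a bounded factor when $r$ is doubled or $x$ is moved by $O(r)$, and $W(x,r)\le Cr^{-2(p+m)/(p-2)}$. By \eqref{s1},
\begin{equation}\label{W}
W(x,R)\le C(r/R)^{N+\sigma}W(x,r),\quad W(x,r)\ge cr^{-N-\sigma}\quad\mbox{for }s(x)\le r\le R .
\end{equation}
Distinguishing whether or not $u\le\kappa M(x,r)$, we also have
\begin{equation}\label{young}
(1+u)^2/r^2\le C\kappa^2W(x,r)+C\kappa^{2-p}A(x,r)u^p\quad\mbox{for all }\kappa\ge1 .
\end{equation}

\begin{lem}\label{floor}
There is $K_0$ with the following property. If $x\in D$, $s=s(x)>0$ and $u(x)\ge K_0M(x,s)$, then
$$a\ge cA(x,s)\ \mbox{ in }B_{cs}(x),\qquad\int_{B_{cs}(x)}|\nabla u|^2\ge cs^NW(x,s).$$
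\end{lem}

\begin{proof}
Let $v(y)=u(x+sy)/M(x,s)$ and $P(y)=a(x+sy)/A(x,s)$. Then $-\Delta v=Pv^{p-1}+G$, where $G$ satisfies $(G_{s^2\Lambda})$. By \eqref{A} and \eqref{s2}, $P$ is bounded in $C^2(B_4)$ and $|P(0)|+|\nabla P(0)|\ge c$.

If $|P(0)|\le c'$ with $c'$ small, then $P$ has a zero within $Cc'$ of the origin at which $|\nabla P|\ge c/4$, and Lemma \ref{CL} bounds $v(0)$. If $P(0)<-c'$, the Keller--Osserman estimate bounds $v(0)$. So $P(0)>c'$ when $K_0$ is large, and Lemma \ref{Pac} applies in a ball of fixed radius.
\end{proof}

Set $K=4^{(m+2)/(p-2)}K_0$ and
$$\rho(x)=\max\Big\{s(x),\ \sup\{r\in(0,1]:u(x)\le KM(x,r)\}\Big\}.$$
This function is continuous and positive, and
\begin{equation}\label{rho}
u(x)\le KM(x,\rho(x))\ \mbox{ if }\rho(x)>s(x),\qquad u(x)\ge KM(x,\rho(x))\ \mbox{ if }\rho(x)<1 .
\end{equation}
From now on $r$ and $R$ denote the functions
$$r(x)=\min\Big\{t(x)^\nu,\ \inf_{y\in D}\Big(\rho(y)+\frac{|x-y|}{10}\Big)\Big\},\qquad R=r+s .$$
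The function $r$ is $\frac1{10}$-Lipschitz and $r\le\rho$. If $r(x)<t(x)^\nu$, the infimum is attained at a point of
$$Y=\{y\in D:r(y)=\rho(y)\}.$$

\begin{lem}\label{mass}
If $y\in Y$ and $\rho=\rho(y)$, then $\rho^NW(y,\rho)\le C\int_{B_\rho(y)}|\nabla u|^2$.
\end{lem}

\begin{proof}
If $\rho<4s(y)$, then $u(y)\ge K_0M(y,s(y))$ by \eqref{rho}, and Lemma \ref{floor} applies.

Let $\rho\ge4s(y)$. For $z\in B_{\rho/2}(y)$ we have $\rho(z)\ge r(z)\ge\frac9{10}\rho>s(z)$. By \eqref{rho}, the function $v=u(y+\rho\,\cdot)/M(y,\rho)$ is bounded in $B_{1/2}$, and $v(0)=K$. It satisfies $|\Delta v+Pv^{p-1}|\le C\rho^2$ there, where $P=a(y+\rho\,\cdot)/A(y,\rho)$ is bounded in $C^{m+1}$ and $\sum_{|\alpha|\le m}|\partial^\alpha P(0)|=1$. Suppose that $\int_{B_{1/2}}|\nabla v|^2\to0$ along a sequence with $\rho\to0$. In the limit we get $v\equiv K$, hence $P\equiv0$, which is a contradiction.
\end{proof}

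We introduce
$$\ell=\log\frac1R,\qquad E=|\nabla u|^2+A(x,R)u^p+W(x,r).$$
Since $s(x)\le|x|$, we have $\inf_D\ell\to\infty$ as $t_0\to0$, uniformly in $u$. By \eqref{young}, $|T|+(1+u)^2/r^2\le CE$.

We also need scales larger than $r$. For $L=L_0t^{-\theta}$, with $L_0\ge1$ and $\theta\in\{0,\theta_0\}$, put
$$h_L(x)=\min\Big\{t(x)^\nu,\ \inf_{y\in Y}\Big(L(y)\rho(y)+\frac{|x-y|}{10}\Big)\Big\}.$$
Then $h_L$ is $\frac1{10}$-Lipschitz, $h_1=r$, and $r\le h_L\le2Lr$.

\begin{lem}\label{hardy}
Let $\sigma_1=\sigma(p-2)/(p+m)$. There is $j_0$, depending only on $N,p,m,\theta_0,\nu$, such that for $j\ge j_0$ and $t_0$ small,
\begin{align}
\int_Dt^j\ell E&\le C\int_Dt^j\ell|\nabla u|^2+C_*,\label{h1}\\
\int_Dt^j\ell\,\frac{(1+u)^2}{h_L^2}&\le C\int_Dt^j\ell L^{-\sigma_1}E+C_* .\label{h2}
\end{align}
\end{lem}

\begin{proof}
For a given $u$, the function $\rho$ is bounded below, so all the integrals are finite when $j$ is large. Write $h=h_L$. We first show that, for $j$ large,
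\begin{equation}\label{h0}
\int_Dt^j\ell\,W(x,h)\le C\int_Dt^j\ell L^{-\sigma}|\nabla u|^2+C_* .
\end{equation}
Where $h=t^\nu$, we have $r\ge t^\nu/(2L)$, so $\ell\,W(x,h)$ is at most $C_*$ times a fixed negative power of $t$. This set contributes at most $C_*$.

Choose a maximal family of points $y_i\in Y$ for which the balls $B_{\rho_i}(y_i)$, $\rho_i=\rho(y_i)$, are disjoint. If $h(x)<t(x)^\nu$, then by maximality and the Lipschitz property of $r$ there is an index $i$ with
$$R_i(x):=L(y_i)\rho_i+|x-y_i|\le Ch(x).$$
For this $i$ we have $t(x)^j\approx t(y_i)^j$. Also $r(x)\ge h(x)/(2L(x))\ge c\rho_i\ge cR(y_i)$, so $\ell(x)\le2\ell(y_i)$. By \eqref{W},
$$W(x,h(x))\le CW(y_i,R_i(x))\le C\big(\rho_i/R_i(x)\big)^{N+\sigma}W(y_i,\rho_i).$$
The integral of the last expression over $\R^N$ is $CL(y_i)^{-\sigma}\rho_i^NW(y_i,\rho_i)$. The functions $t^j$, $\ell$ and $L$ vary by bounded factors on $B_{\rho_i}(y_i)$. Summing over $i$ and using Lemma \ref{mass}, we get \eqref{h0}.

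To prove \eqref{h1}, we apply \eqref{h0} with $L=1$, which bounds the term $W(x,r)$ in $E$. Where $\rho(x)>s(x)$, we have $\rho(x)\ge R(x)/2$, so $A(x,R)u^p\le CW(x,r)$ by \eqref{rho}. Where $\rho(x)=s(x)$, we have $r(x)\le s(x)$, and Lemma \ref{floor} gives $a\ge cA(\cdot,R)$ on $B_{cr(x)}(x)$. Testing $(E)$ with $u$ times the square of a cutoff, we find
$$\int_{B_{cr(x)/2}(x)}A(\cdot,R)u^p\le C\int_{B_{cr(x)}(x)}\Big(|\nabla u|^2+\frac{(1+u)^2}{r^2}\Big).$$
Sum over a covering of $\{\rho=s\}$ by such balls with bounded overlap. Then use \eqref{young} with a large fixed $\kappa$, and absorb the term containing $u^p$. This gives \eqref{h1}.

Finally, let $\delta=L^{-\sigma_1/2}$. Where $r\le\delta h$, we have $(1+u)^2/h^2\le C\delta^2E$. Where $r>\delta h$, we have $A(x,h)\le\delta^{-m}A(x,r)$, and we apply \eqref{young} at scale $h$ with $\kappa^{p-2}=\delta^{-m-2}$. In both cases
$$(1+u)^2/h^2\le CL^{-\sigma_1}E+CL^{\sigma-\sigma_1}W(x,h).$$
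Now \eqref{h2} follows from \eqref{h0}, used with the weight $t^jL^{\sigma-\sigma_1}\ell$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\theta_0=12/\sigma_1$, $\nu=m\theta_0+4$ and $J=j_0+11$. Put
$$\mathcal I=\int_Dt^J\ell|\nabla u|^2 .$$
The main point is to prove that $\mathcal I\le C_*$.

\emph{Step 1: the identity.} Take a partition of $D$ subordinate to $h=h_{L_0}$, and set $t_k=t(x_k)$ and
\begin{gather*}
R_k=h_k+s(x_k),\qquad\ell_k=\log\tfrac1{R_k},\qquad\Sigma_k=\Sigma(x_k,R_k),\\
A_k=A(x_k,R_k),\qquad\kappa_k=\log\tfrac1{A_k}.
\end{gather*}
On $B^k$ we have $cR\le R_k\le CL_0R$. By \eqref{A} and \eqref{s1}, it follows that on $B^k$
\begin{equation}\label{comp}
\begin{gathered}
\ell-C\log(2L_0)\le\ell_k\le\ell+C,\qquad A_k\le CL_0^mA(x,R),\\
2\ell_k-C\le\kappa_k\le m\ell_k+C .
\end{gathered}
\end{equation}
Define
$$V(x)=\sum_k\chi_k(x)^2\big(\nabla\Phi(x_k)+(\ell_kI-\Sigma_k)(x-x_k)\big).$$
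By \eqref{P2} and \eqref{P3},
\begin{equation}\label{V}
\begin{gathered}
V=\nabla\Phi+O(h),\qquad DV=\sum_k\chi_k^2(\ell_kI-\Sigma_k)+O(1),\\
V\cdot\nabla a=\kappa_ka+O(A_k)\quad\mbox{on }B^k .
\end{gathered}
\end{equation}
The field $t^JV$ is Lipschitz and vanishes on $\partial D$. Testing \eqref{T} with it and using $\nabla t=-\nabla\Phi$, we obtain
\begin{equation}\label{poh}
\int_Dt^J\Big(T:DV-\frac{u^p}pV\cdot\nabla a\Big)=J\int_Dt^{J-1}T(V,\nabla\Phi)-\int_Dt^Jg\,V\cdot\nabla u .
\end{equation}

\emph{Step 2: the left-hand side is negative.} On $B^k$ we have $|t^J-t_k^J|\le CJt^{J+1}$. By \eqref{comp} and \eqref{V}, the left-hand side of \eqref{poh} equals
$$\sum_kt_k^J\int\chi_k^2\Big(\ell_k\operatorname{tr}T-\frac{\kappa_k}pau^p-T:\Sigma_k\Big)+O\Big(\int_Dt^J(L_0^m+Jt\ell)E\Big).$$
Testing $(E)$ with $\chi_k^2u$ gives
$$\int\chi_k^2au^p=\int\chi_k^2|\nabla u|^2+O\Big(\int_{B^k}\Big(\eps E+\eps^{-1}\frac{(1+u)^2}{h^2}\Big)\Big).$$
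We have $\operatorname{tr}T=\frac{N-2}2|\nabla u|^2-\frac Npau^p$. After this substitution, the coefficient of $|\nabla u|^2$ is therefore
$$\frac{N-2}2\ell_k-\frac{N\ell_k+\kappa_k}p\le-\mu\ell_k+C .$$
Next write $\Sigma_k=\sum_i\beta_i\,e_i\otimes e_i$ with $(e_i)$ orthonormal. Then $0\le\beta_i\le\ell_k$, and $\beta_i|\partial_{e_i}a|\le CA_k/R_k$ on $B^k$ by \eqref{P4}. Hence \eqref{Tlow} yields
$$-\int\chi_k^2\,T:\Sigma_k\le C\int_{B^k}\Big((\eps\ell+L_0^m)E+\eps^{-5}\ell\,\frac{(1+u)^2}{h^2}\Big).$$
Summing over $k$ and using Lemma \ref{hardy}, we bound the left-hand side of \eqref{poh} from above by
$$-\Big(\mu-C\eps-C\eps^{-5}L_0^{-\sigma_1}-CJt_0-\frac{CL_0^m}{\inf_D\ell}\Big)\mathcal I+C_* .$$
Choose $\eps$ small, then $L_0$ large, then $t_0$ small, so that this is at most $-\frac\mu2\mathcal I+C_*$.

\emph{Step 3: the right-hand side is almost non-negative.} The last integral in \eqref{poh} is $O(\int_Dt^JE)$. Replacing $V$ by $\nabla\Phi$ in the first term costs $O(J\int_Dt^{J+1}E)$.

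We now take a second partition, subordinate to $h=h_L$ with $L=t^{-\theta_0}$, and reuse the notation of Step 1. On $B^k$ we have $\ell_k\le C\ell$ and $A_k\le Ct^{-m\theta_0}A(x,R)$. Put $\xi_k=\nabla\Phi(x_k)$, so that $|\xi_k|\le1$. By \eqref{P2} and \eqref{P3},
$$|\nabla\Phi-\xi_k|\le Ch\ell,\qquad|\xi_k\cdot\nabla a|\le C\ell A_k\qquad\mbox{on }B^k .$$
Apply \eqref{Tlow} in the direction of $\xi_k$, with $t_k^2$ in place of $\eps$. Since $h\le t^\nu=t^{m\theta_0+4}$, we get
$$\int\chi_k^2\,T(\xi_k,\xi_k)\ge-C\int_{B^k}\Big(t^2\ell E+t^{-10}\frac{(1+u)^2}{h^2}\Big).$$
Multiply by $t_k^{J-1}$ and sum over $k$. If $Jt_0\le1$, replacing $\xi_k$ by $\nabla\Phi$ and $t_k$ by $t$ costs $O(\int_Dt^{J+1}\ell E)$. Since $L^{-\sigma_1}=t^{12}$, estimate \eqref{h2} with $j=J-11$ gives
$$\int_Dt^{J-1}T(\nabla\Phi,\nabla\Phi)\ge-C\int_Dt^{J+1}\ell E-C_* .$$
By \eqref{h1}, the right-hand side of \eqref{poh} is thus at least
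$$-C\Big(Jt_0+\frac1{\inf_D\ell}\Big)\mathcal I-C_*\ge-\frac\mu4\mathcal I-C_*,$$
after decreasing $t_0$. Together with Step 2, this proves $\mathcal I\le C_*$.

\emph{Step 4: conclusion.} All the parameters are now fixed. Choose $r_1>0$ such that $B_{2r_1}\subset D$ and $t\ge t_0/2$ on $B_{2r_1}$. Then $\int_{B_{2r_1}}|\nabla u|^2\le C_*$. If $y\in Y\cap B_{r_1}$ and $\rho(y)\le r_1$, then Lemma \ref{mass} and \eqref{W} give $\rho(y)^{-\sigma}\le C_*$. So $\rho$ is bounded below on $Y\cap B_{r_1}$.

By the definition of $r$, there is $\delta\in(0,r_1/2)$, independent of $u$ and $g$, such that $r\ge\delta$ on $B_{r_1/2}$. For $|x|<\delta$ we have $\rho(x)\ge\delta>s(x)$. Hence \eqref{rho} gives $u(x)\le KM(x,\delta)\le C_*$. The proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corP}]
The terms $\lambda b(x)u^{q-1}$ with $|\lambda|\le\overline\lambda$ satisfy $(G_\Lambda)$ with a common $\Lambda$. Let $\mathcal U$ be a thin open collar of $\partial\Omega$ in $\overline\Omega$ on whose closure $a\le-c$. By Theorem \ref{main} and compactness, the solutions are uniformly bounded in a neighbourhood of $\{a\le0\}\setminus\mathcal U$, and in particular on the inner boundary of $\mathcal U$.

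In $\mathcal U$ we have $\Delta u>0$ wherever $u$ exceeds a fixed constant. The maximum principle, the boundary point lemma and the Neumann condition then bound $u$ in $\mathcal U$. We have thus bounded $u$ on a neighbourhood of $\{a\le0\}$ in $\overline\Omega$, and this neighbourhood contains $\{a\le\delta\}$ for some $\delta>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corK}]
In a conformal chart write $g_0=\varphi^{4/(N-2)}|dx|^2$. Then $w=\varphi u$ satisfies
$$-\Delta w=\frac{N-2}{4(N-1)}Kw^{2^*-1},$$
and $K$ does not vanish identically in the chart. Apply Theorem \ref{main} at each point of the compact set $\{K\le0\}$.
\end{proof}

\subsection{Remarks and expectations}
\begin{enumerate}
\item Corollary \ref{corP} also holds, uniformly in $\epsilon\in(0,1]$, for the regularized problem of \cite{RQU}, whose concave term is $\lambda(b-\epsilon)(u+\epsilon)^{q-2}u$. For $2^*\le p<p^\sharp$, a subcontinuum with bounded $\lambda$ can therefore become unbounded only by concentrating in a compact subset of $\{a>0\}$. We do not exclude such concentration, and we do not claim that a loop exists in this range.
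\item Theorem \ref{main} is an interior result for the Euclidean Laplacian. We expect Corollary \ref{corK} to hold on every closed analytic Riemannian manifold, but we have not proved this. Proposition \ref{stress} uses the translation invariance of the operator.
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{ALG} H. Amann and J. L\'opez-G\'omez, A priori bounds and multiple solutions for superlinear indefinite elliptic problems, J. Differential Equations 146 (1998), 336--374.
\bibitem{ABC} A. Ambrosetti, H. Brezis and G. Cerami, Combined effects of concave and convex nonlinearities in some elliptic problems, J. Funct. Anal. 122 (1994), 519--543.
\bibitem{BCN} H. Berestycki, I. Capuzzo-Dolcetta and L. Nirenberg, Superlinear indefinite elliptic problems and nonlinear Liouville theorems, Topol. Methods Nonlinear Anal. 4 (1994), 59--78.
\bibitem{BM} E. Bierstone and P. D. Milman, Semianalytic and subanalytic sets, Publ. Math. IH\'ES 67 (1988), 5--42.
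\bibitem{CL1} W. Chen and C. Li, A priori estimates for prescribing scalar curvature equations, Ann. of Math. 145 (1997), 547--564.
\bibitem{CL2} W. Chen and C. Li, Indefinite elliptic problems in a domain, Discrete Contin. Dynam. Systems 3 (1997), 333--340.
\bibitem{DL} Y. Du and S. Li, Nonlinear Liouville theorems and a priori estimates for indefinite superlinear elliptic equations, Adv. Differential Equations 10 (2005), 841--860.
\bibitem{Fe} C. Fefferman, A sharp form of Whitney's extension theorem, Ann. of Math. 161 (2005), 509--577.
\bibitem{KRU} U. Kaufmann, H. Ramos Quoirin and K. Umezu, Loop type subcontinua of positive solutions for indefinite concave-convex problems, arXiv:1710.07802.
\bibitem{Lin} C.-S. Lin, On Liouville theorem and apriori estimates for the scalar curvature equations, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 27 (1998), 107--130.
\bibitem{LS} J. L\'opez-G\'omez and J. C. Sampedro, Blow-up estimates and a priori bounds for the positive solutions of a class of superlinear indefinite elliptic problems, arXiv:2402.01519.
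\bibitem{Mod} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, Comm. Pure Appl. Math. 38 (1985), 679--684.
\bibitem{Mos} T. Mostowski, Lipschitz equisingularity, Dissertationes Math. 243 (1985).
\bibitem{NV} N. Nguyen and G. Valette, Lipschitz stratifications in o-minimal structures, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016), 399--421.
\bibitem{OA} OpenAI, The subcritical H\'enon--Lane--Emden conjecture, preprint, 2026.
\bibitem{Pac} F. Pacard, Partial regularity for weak solutions of a nonlinear elliptic equation, Manuscripta Math. 79 (1993), 161--172.
\bibitem{P88} A. Parusi\'nski, Lipschitz properties of semi-analytic sets, Ann. Inst. Fourier 38 (1988), no. 4, 189--213.
\bibitem{P94} A. Parusi\'nski, Lipschitz stratification of subanalytic sets, Ann. Sci. \'Ec. Norm. Sup\'er. 27 (1994), 661--696.
\bibitem{PS} Q. H. Phan and Ph. Souplet, Liouville-type theorems and bounds of solutions of Hardy--H\'enon equations, J. Differential Equations 252 (2012), 2544--2562.
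\bibitem{RQU} H. Ramos Quoirin and K. Umezu, An indefinite concave-convex equation under a Neumann boundary condition I, arXiv:1603.04940.
\bibitem{St} E. M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.
\end{thebibliography}

\end{document}
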